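\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont}
\usepackage[left=2cm,right=2cm,top=2.25cm,bottom=2.25cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\title[A short proof of ignition propagation rates]{A short proof of the propagation rates\\ in integro-differential equations of ignition type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bouin, Coville and Zhang showed that an ignition reaction, coupled with a jump kernel of decay $|y|^{-1-2s}$, spreads like $t^{1/(2s)}$, $t\ln t$ or $t$ according as $s<\frac12$, $s=\frac12$ or $s>\frac12$. We give a short, self-contained proof of this theorem under the same hypotheses. We fix the final time first and use barriers whose fronts move at constant speed. One smooth subsolution and one smooth supersolution then cover every $s>0$ and every level, and both can be compared directly with the initial datum.
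\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The reaction--dispersion problem
\begin{equation}\label{ceq}
\begin{cases}
\partial_t u-\D[u]=f(u)&\text{on }\R^+\times\R,\\
u(0,\cdot)=u_0,
\end{cases}
\qquad
\D[\varphi]:=P.V.\int_\R[\varphi(\cdot-y)-\varphi(\cdot)]J(y)\dd y,
\end{equation}
describes combustion in a medium where heat travels by jumps. When $f$ is of ignition type, nothing burns below a threshold temperature. The front can therefore advance only as fast as the jumps preheat the region ahead of it, and its rate depends on the tail $|y|^{-1-2s}$ of $J$.

For $\D=-(-\Delta)^s$, travelling fronts exist when $s>\frac12$ \cite{MRS} and do not exist when $s\le\frac12$ \cite{GH}; see \cite{BC} for fronts with general L\'evy measures. In the range $s\le\frac12$, Coville, Gui and Zhao \cite{CGZ} bounded the position of the front by any power of $t$ larger than $\frac1{2s}$, and Zhang and Zlato\v{s} \cite{ZZ} obtained the exact order $t^{1/(2s)}$ for $s<\frac12$. Lower bounds for more general kernels were studied by Bouin, Coville and Legendre \cite{BCL}. The complete classification, including the critical rate $t\ln t$, is due to Bouin, Coville and Zhang \cite{BCZ}. Our purpose is to give a simpler proof of it. We keep their three hypotheses.

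\begin{hypothesis}\label{hyp-J}
The function $J:\R\setminus\{0\}\to[0,\infty)$ is even and measurable, and there are $s,\J_0,\J_1>0$ and $R_0\ge1$ such that
\[
J(y)\le \J_0\,y^{-1-2s}\ \text{ for }y\ge1,\qquad
J(y)\ge \J_0^{-1}y^{-1-2s}\ \text{ for }y\ge R_0,\qquad
\int_0^1y^2J(y)\dd y\le\J_1.
\]
\end{hypothesis}

\begin{hypothesis}\label{hyp-f}
The reaction $f$ is Lipschitz on $[0,1]$. For some $\theta\in(0,1)$, it vanishes on $[0,\theta]\cup\{1\}$ and is positive on $(\theta,1)$.
\end{hypothesis}

\begin{hypothesis}\label{hyp-u0}
The datum $u_0$ is uniformly continuous, and $\theta_0\mathds{1}_{(-\infty,0]}\le u_0\le\mathds{1}_{(-\infty,\xi]}$ with $\theta_0\in(\theta,1]$ and $\xi\in\R^+$.
\end{hypothesis}

Let $u$ be the bounded mild solution of \eqref{ceq}. We locate its level $\lambda$ by
\[
X_\lambda(t):=\sup\{x\in\R:\ u(t,x)\ge\lambda\}.
\]

\begin{theorem}[Bouin--Coville--Zhang \cite{BCZ}]\label{thm}
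Assume Hypotheses \ref{hyp-J}, \ref{hyp-f} and \ref{hyp-u0}. For every $\lambda\in(0,1)$ there is $C_\lambda\ge1$ such that, for all large $t$,
\[
C_\lambda^{-1}\varrho(t)\le X_\lambda(t)\le C_\lambda\varrho(t),
\qquad\text{where}\quad
\varrho(t):=\begin{cases}
t^{\frac1{2s}},&0<s<\frac12,\\[2pt]
t\ln t,&s=\frac12,\\[2pt]
t,&s>\frac12.
\end{cases}
\]
\end{theorem}

The following heuristic is a variant of the truncated first moment balance in \cite{BCZ}. A burnt half-line heats a point at distance $r$ at a rate of order $(1+r)^{-2s}$. Suppose that its edge covers a distance $R$ in time $T$, at constant speed. The point that it reaches has then received an amount of heat of order
\begin{equation}\label{heat}
\frac TR\int_0^R(1+r)^{-2s}\dd r.
\end{equation}
This is comparable to $\theta$ exactly when $R$ is comparable to $\varrho(T)$.

Let us explain what makes the proof short. The barriers of \cite{BCZ,ZZ} follow the front for all large times, so they must accelerate and stretch. In \cite{BCZ} there is one pair for $s<\frac12$ and another for $s=\frac12$, and each barrier is glued from three or four pieces. Further arguments are needed to connect them to $u_0$ and to reach the levels close to $1$, and the case $s>\frac12$ is taken from the literature. However, an estimate at time $T$ only requires a barrier that is accurate at time $T$. We therefore choose a constant speed, depending on $T$, and proceed as follows.
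\begin{itemize}
\item The subsolution has a fixed width $L$ and is nonpositive ahead of its front. We place it below $u_0$ by shifting it back a distance $L$. Its plateau rises slowly in time, which takes care of the levels close to $1$.
\item The supersolution is a moving step, plus the time integral of the heat that this step emits. The integral is controlled by \eqref{heat}. As long as it stays below $\theta$, no reaction occurs ahead of the step.
\end{itemize}
There are no slopes to match, and the three regimes appear only in the final choice of parameters. Unlike those of \cite{BCZ}, these barriers are not meant to describe the shape of the solution.

Several ingredients come from earlier work. The subsolutions of \cite{BCL,BCZ} already use the reaction to absorb errors near the plateau, and long jumps from the plateau to drive the leading edge. Powers with a small exponent, equal to $1/\ln t$ in the critical case, form the middle pieces of the subsolutions in \cite{BCZ}. Dilated subsolutions that vanish ahead of the front are used in \cite{ZZ}. Checking a supersolution only where it is below $1$ is a standard device, also used in \cite{BCZ}. What we add is the use of a constant speed for this problem, and the two barriers \eqref{sub} and \eqref{super}.

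Section \ref{s2} contains two standard lemmas, with their proofs. The barriers are built in Section \ref{s3}, for all $s>0$ at once. Section \ref{s4} deduces Theorem \ref{thm}.

\section{Preliminaries: an estimate on \texorpdfstring{$\D$}{D} and comparison}\label{s2}

We extend $f$ by $0$ outside $[0,1]$, call $\Lambda$ its Lipschitz constant, and set
\[
\N[v]:=\partial_tv-\D[v]-f(v),\qquad \sigma:=\min\left\{s,\tfrac34\right\}.
\]
We fix a smooth nonincreasing function $\chi$, with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. The letter $C$ denotes constants that depend only on $J$, $f$ and $\chi$.

\subsection{An estimate on \texorpdfstring{$\D$}{D}}
Since $J$ is even, every bounded $\varphi\in\mathscr C^2(\R)$ satisfies
\[
\D[\varphi](x)=\int_0^\infty\Delta_y\varphi(x)\,J(y)\dd y,\qquad
\Delta_y\varphi(x):=\varphi(x+y)+\varphi(x-y)-2\varphi(x).
\]

\begin{lemma}\label{lem-D}
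Let $r\ge1$ and $\varphi\in\mathscr C^2(\R)$. If $|\varphi|\le M$ on $\R$ and $|\varphi''|\le Mr^{-2}$ on $[x-\frac r2,x+\frac r2]$, then
\[
|\D[\varphi](x)|\le CMr^{-2\sigma}.
\]
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{lem-D}}]
Using Taylor's formula for $y\le\frac r2$ and $|\varphi|\le M$ for $y\ge\frac r2$, we get $|\Delta_y\varphi(x)|\le16M\min\{1,y^2/r^2\}$. Since $0<\sigma<1$ and $\sigma\le s$,
\[
\int_0^\infty\min\Big\{1,\frac{y^2}{r^2}\Big\}J(y)\dd y
\le\frac{\J_1}{r^2}+\J_0\int_0^\infty\min\Big\{1,\frac{y^2}{r^2}\Big\}\frac{\dd y}{y^{1+2\sigma}}\le Cr^{-2\sigma}.\qedhere
\]
\end{proof}

\subsection{The comparison principle}
The L\'evy semigroup $(P_t)$ generated by $\D$ acts by convolution with probability measures. It is strongly continuous on the space $BUC(\R)$ of bounded uniformly continuous functions. By definition, the mild solution belongs to $\mathscr C([0,\infty);BUC(\R))$ and satisfies Duhamel's formula
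\[
u(t)=P_tu_0+\int_0^tP_{t-\tau}f(u(\tau))\dd\tau.
\]

\begin{lemma}\label{lem-comp}
Let $v$ be smooth on $[0,T]\times\R$, and bounded together with each of its derivatives.
\begin{itemize}
\item[(i)] If $v(0,\cdot)\le u_0$, and $\N[v]\le0$ wherever $v>0$, then $v\le u$ on $[0,T]\times\R$.
\item[(ii)] If $v(0,\cdot)\ge u_0$, and $\N[v]\ge0$ wherever $v<1$, then $v\ge u$ on $[0,T]\times\R$.
\end{itemize}
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{lem-comp}}]
Suppose first that $v(0,\cdot)\ge u_0$ and that $\N[v]\ge0$ wherever $v<u$. The difference $d:=u-v$ satisfies Duhamel's formula with the source $F:=f(u)-f(v)-\N[v]$, which is bounded and uniformly continuous. Hence
\[
d(t)=P_\tau d(t-\tau)+\tau F(t)+o(\tau)\qquad\text{as }\tau\to0^+,
\]
uniformly on $[\tau,T]\times\R$. Wherever $d>0$ we have $F\le\Lambda d$. Thus $m(t):=\sup_x\max\{d(t,x),0\}$ satisfies $m(0)=0$ and $(1-\Lambda\tau)m(t)\le m(t-\tau)+o(\tau)$. Iterating with $\tau=t/n$ gives $m(t)\le(1-\Lambda t/n)^{-n}\,n\,o(1/n)$, which tends to $0$. So $u\le v$.

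The same argument works with the inequalities reversed and $d:=v-u$. The choices $v\equiv0$ and $v\equiv1$ give $0\le u\le1$, and then (i) and (ii) follow.
\end{proof}

\section{Two barriers for all \texorpdfstring{$s>0$}{s>0}}\label{s3}

From now on the level $\lambda\in(0,1)$ is fixed.

\subsection{Construction of a subsolution}
Choose $\delta>0$ such that $\theta+4\delta\le\theta_0$ and $\lambda<1-\delta$, and put $\nu:=\min_{[\theta+\delta,1-\delta]}f>0$. The height of the plateau is
\[
h(t):=1-\delta-(1-\theta-4\delta)e^{-\nu t/2}.
\]
It satisfies $h(0)=\theta+3\delta$, $0\le h'\le\frac\nu2$ and $h(t)\to1-\delta$ as $t\to\infty$. For $\eps\in(0,1)$, the leading edge is
\[
\psi(z):=(\theta+2\delta)\left(2z^{-\eps}-1\right),\qquad z\ge1.
\]
This function is decreasing and convex, it vanishes at $z=2^{1/\eps}>2$, and
\begin{equation}\label{psi}
\psi(z)\le h(t)-\delta,\qquad |\psi'(z)|\le\frac{2\eps}z\qquad\text{for }z\ge1,\ t\ge0.
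\end{equation}
Given a length $K>0$ and a speed $c>0$, set $L:=2^{1/\eps}K$ and
\begin{equation}\label{sub}
\underline u(t,x):=\chi(z)\,h(t)+(1-\chi(z))\,\psi(z),\qquad z:=\frac{x-ct+L}K,
\end{equation}
where the second term is $0$ for $z\le1$. The function $\underline u$ is smooth and bounded, with bounded derivatives. It is nonincreasing in $x$, because $\psi\le h$ and $\chi',\psi'\le0$.

\begin{proposition}\label{prop-sub}
There is $\kappa\in(0,1)$, depending only on $J$, $f$, $\chi$ and $\delta$, with the following property. If
\begin{equation}\label{cond-sub}
\max\Big\{\eps,\frac1K,\frac cK\Big\}\le\kappa
\qquad\text{and}\qquad
c\,\eps\le\kappa\min\left\{K^{1-2s},L^{1-2s}\right\},
\end{equation}
then $u(t,x)\ge h(t)$ for all $t\ge0$ and $x\le ct-L$.
\end{proposition}

\begin{proof}[{\bf Proof of Proposition \ref{prop-sub}}]
We have $\underline u=h(t)$ for $x\le ct-L$, so it is enough to prove $\underline u\le u$. Also $\underline u\le h(t)$ everywhere, and $\underline u\le0$ for $z\ge2^{1/\eps}$, that is, for $x\ge ct$. In particular $\underline u(0,\cdot)\le\theta_0\mathds{1}_{(-\infty,0]}\le u_0$. By Lemma \ref{lem-comp}(i), it remains to check that $\N[\underline u]\le0$ for $z\le2^{1/\eps}$. We take $\kappa\le\min\{\delta/3,1/R_0\}$ from the start.

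\medskip\noindent{\bf \# Zone 1: $z\le4$.}
By monotonicity and \eqref{psi},
\[
1-\delta\ge\underline u\ge\psi(4)\ge\theta+2\delta-2\eps\ln4\ge\theta+\delta,
\]
so $f(\underline u)\ge\nu$. The functions $|\psi|$, $|\psi'|$ and $|\psi''|$ are at most $4$ on $[1,\infty)$. Therefore, on the whole line,
\[
|\underline u|\le1,\qquad|\partial_{xx}\underline u|\le\frac C{K^2},\qquad\partial_t\underline u\le\frac\nu2+C\frac cK.
\]
Lemma \ref{lem-D} with $r=K$ now gives, for $\kappa$ small enough,
\[
\N[\underline u]\le\frac\nu2+C\kappa+C\kappa^{2\sigma}-\nu\le0.
\]

\medskip\noindent{\bf \# Zone 2: $4\le z\le2^{1/\eps}$.}
Put $r:=Kz\in[4K,L]$, so that $r\ge4R_0$. Replacing $x$ by $x\pm y$ replaces $z$ by $z(1\pm y/r)$. This has three consequences for $y>0$.
\begin{itemize}
\item If $y\le\frac r2$, then $z(1-y/r)\ge2$, and $\Delta_y\underline u\ge0$ by the convexity of $\psi$.
\item The difference $\underline u(t,x-y)-\underline u(t,x)$ is nonnegative. For $y\ge r$ it equals $h(t)-\psi(z)\ge\delta$.
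\item By \eqref{psi}, $\underline u(t,x+y)-\underline u(t,x)\ge-2\eps\ln(1+y/r)$.
\end{itemize}
We use the first fact for $y\le\frac r2$ and the other two for $y>\frac r2$. By Hypothesis \ref{hyp-J},
\begin{align*}
\D[\underline u]&\ge\delta\int_r^\infty J(y)\dd y-2\eps\int_{r/2}^\infty\ln\Big(1+\frac yr\Big)J(y)\dd y\\
&\ge\bigg(\frac\delta{2s\J_0}-2\eps\J_0\int_{1/2}^\infty\frac{\ln(1+y)}{y^{1+2s}}\dd y\bigg)r^{-2s}
\ge\Big(\frac\delta{2s\J_0}-C\kappa\Big)r^{-2s}.
\end{align*}
Since $K\le r\le L$, condition \eqref{cond-sub} gives $c\eps\le\kappa r^{1-2s}$. Hence
\[
\partial_t\underline u=\frac cK|\psi'(z)|\le\frac{2c\eps}r\le2\kappa r^{-2s}.
\]
As $f\ge0$, we conclude that $\N[\underline u]\le0$ once $(C+2)\kappa\le\delta/(2s\J_0)$.
\end{proof}

\subsection{Construction of a supersolution}
Let $p(y):=(1+y^2)^{-\sigma}$. Since $\sigma<1$, we have
\begin{equation}\label{p}
|p''(y)|\le\frac{8p(y)}{y^2}\quad\text{for }y>0,
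\qquad\qquad
y^{-2\sigma}\le2p(y)\quad\text{for }y\ge1.
\end{equation}
Given $A,T,R>0$, we now take the speed $c:=R/T$ and define, on $[0,T]\times\R$,
\begin{equation}\label{super}
\overline u(t,x):=\chi(x-\xi-ct)+w(t,x),\qquad w(t,x):=A\int_0^tp(x-\xi-c\tau)\dd\tau.
\end{equation}
This function is also smooth and bounded, with bounded derivatives.

\begin{proposition}\label{prop-super}
There is $A>0$, depending only on $J$, $f$ and $\chi$, with the following property. If
\begin{equation}\label{cond-super}
H(T,R):=\frac TR\int_0^Rp(y)\dd y<\frac{\min\{\lambda,\theta\}}{2A},
\end{equation}
then $u(T,x)<\lambda$ for all $x\ge R+\xi+2$.
\end{proposition}

\begin{proof}[{\bf Proof of Proposition \ref{prop-super}}]
The value $w(t,x)$ is $A/c$ times the integral of $p$ over an interval of length at most $R$. Since $p$ is even and decreases on $\R^+$,
\begin{equation}\label{w}
0\le w\le2AH(T,R)<\min\{\lambda,\theta\}\qquad\text{on }[0,T]\times\R.
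\end{equation}
Thus $\overline u(T,x)<\lambda$ for $x\ge R+\xi+2$, and it is enough to prove $u\le\overline u$. Write $z:=x-\xi-ct$. We have $\overline u(0,\cdot)=\chi(\cdot-\xi)\ge u_0$, and $\overline u\ge1$ for $z\le1$. By Lemma \ref{lem-comp}(ii), it remains to check that $\N[\overline u]\ge0$ for $z\ge1$.

In the integral defining $w$, the argument of $p$ is at least $z$. Moreover, $\chi''$ is supported in $[1,2]$. So \eqref{p} and \eqref{w} give
\[
|\partial_{xx}\overline u|\le|\chi''(z)|+\frac{8w}{z^2}\le\frac C{z^2}\qquad\text{whenever }z>0.
\]
Let $z\ge1$. Since $0\le\overline u\le2$ everywhere, Lemma \ref{lem-D} with $r=z$ yields $\D[\overline u]\le Cz^{-2\sigma}$. We also have $f(\overline u)\le Cz^{-2\sigma}$, because $f$ is bounded and $\overline u=w<\theta$ for $z\ge2$. By \eqref{p},
\[
\D[\overline u]+f(\overline u)\le C_0\,p(z)\qquad\text{for }z\ge1.
\]
The constant $C_0$ does not depend on $A$, $T$ or $R$, since these entered only through the bound \eqref{w}. On the other hand,
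\[
\partial_t\overline u=-c\chi'(z)+Ap(z)\ge Ap(z).
\]
The choice $A:=C_0$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{s4}

Let $T$ be large, so that in particular $h(T)>\lambda$. Propositions \ref{prop-sub} and \ref{prop-super} give
\[
cT-L\le X_\lambda(T)\le R+\xi+2,\qquad L=2^{1/\eps}K,
\]
for any $(\eps,K,c)$ satisfying \eqref{cond-sub} and any $R$ satisfying \eqref{cond-super}. We take $R=B\varrho(T)$ with a constant $B$. In each case below, $\limsup_{T\to\infty}H(T,R)$ tends to $0$ as $B\to\infty$. Hence \eqref{cond-super} holds for some fixed $B$ and all large $T$, which proves the upper bound. For the lower bound we give the values of $\eps$, $K$ and $c$.

\subsection{The case \texorpdfstring{$s<\frac12$}{s<1/2}}
Define $\eta>0$ by $\eta^{-2s}=2^{1+1/\kappa}$, and take
\[
\eps=\kappa,\qquad K=\eta T^{\frac1{2s}},\qquad c=K^{1-2s}.
\]
Then \eqref{cond-sub} holds for large $T$, and $cT=\eta^{-2s}K=2L$. Hence $X_\lambda(T)\ge L\ge\eta T^{\frac1{2s}}$. For the upper bound, $p(y)\le y^{-2s}$ gives $H(T,R)\le B^{-2s}/(1-2s)$.

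\subsection{The case \texorpdfstring{$s=\frac12$}{s=1/2}}
Take
\[
\eps=\frac1{\ln T},\qquad K=T^{\frac14},\qquad c=\kappa\ln T.
\]
Then \eqref{cond-sub} holds for large $T$, and $L=T^{\frac14+\ln2}\le T$. Hence $X_\lambda(T)\ge\kappa T\ln T-T$. For the upper bound, $p(y)\le\min\{1,1/y\}$ gives $H(T,R)\le(1+\ln R)/(B\ln T)$, which tends to $1/B$ as $T\to\infty$.

\subsection{The case \texorpdfstring{$s>\frac12$}{s>1/2}}
Take
\[
\eps=\kappa,\qquad K=\frac1\kappa,\qquad c=L^{1-2s}\le1.
\]
These values satisfy \eqref{cond-sub} and do not depend on $T$. Hence $X_\lambda(T)\ge cT/2$ for large $T$. For the upper bound, $p$ is integrable because $\sigma>\frac12$, and $H(T,R)\le B^{-1}\int_0^\infty p(y)\dd y$. This completes the proof of Theorem \ref{thm}. \qed

\end{document}
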